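# Bi-Static Joint Communication and Sensing of Fixed Channel States: Exact MIMO Gaussian Tradeoffs and Undecidability for Discrete Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tradeoff between communication rate and detection-error exponents when the sensing terminal does not know the transmitted codeword. For target detection over Gaussian channels, we characterize the region of rates, false-alarm exponents and missed-detection exponents exactly. The result holds for arbitrary communication and sensing matrices, arbitrary covariance constraints, and any rate of backhaul to the sensor, so it covers the whole range from bi-static to mono-static operation. An optimal code superposes a signal known to the sensor and independently coded spatial streams, whereas a single random codebook can be strictly suboptimal. The converse rests on a new extremal inequality between a Rényi-type information at one receiver and Shannon information at another. We also obtain the exact region when one receiver both decodes and identifies one of several resolvable states. Finally, we show that membership in the bi-static region of a finite compound channel, whose characterization was left open by Chang, Wang, Erdoğan and Bloch, is undecidable.

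## I. Introduction

Networks that reuse data transmissions for sensing often place the sensor away from the transmitter. Such a bi-static sensor knows the codebook but not the message, so the randomness that carries information also hinders detection. The basic questions are how much detection performance must be given up at a given rate, and which codes give up the least.

Chang, Wang, Erdoğan and Bloch [1] formalized these questions for a state that stays fixed over a codeword. When the sensor knows the codeword, the tradeoff between rate and detection-error exponent depends only on codeword types and is known exactly [1]–[3]. For the bi-static model, [1] gives inner bounds and no converse. The hypotheses are then mixtures over the codebook, and the whole geometry of the code matters.

Related problems arise in asynchronous communication. Wang et al. [4], [5] studied the exponents of distinguishing a codeword from noise, including clustered codebooks for the scalar Gaussian channel. Weinberger and Merhav [6], [7] found exact exponents of random code ensembles. Recent work on multi-antenna bi-static detection [8], [9] assumes a combination of deterministic signals and Gaussian data and optimizes within that class. Exact bi-static results are available for states drawn independently at each symbol [10], [11], but they concern an average distortion rather than a large deviation.

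We determine the optimum over all codes. Our contributions are: 1) we characterize the rate and detection-error exponent region of bi-static target detection over MIMO Gaussian channels, with no degradedness assumption and with an arbitrary backhaul rate; 2) we characterize the region of the common-receiver model of [1] for Gaussian channels with resolvable states; 3) we prove that no algorithm decides membership in the bi-static region of [1] for general discrete channels. Gaussian models in which two states produce overlapping nonzero signals, such as an uncancelled direct path, remain open.

The closest earlier converse is that of Bandemer and El Gamal [12], who minimize the Shannon information leaked to a second MIMO receiver using the inequality of Liu and Viswanath [13]. Error exponents require control over all atypical behaviors of the sensing channel, including those that depend on the code. We combine the noise coupling of Sato [14] (see also [15]) and the rotation argument of Geng and Nair [16] with a test channel built letter by letter. The undecidability result is a reduction from a theorem of Yashfe [17].

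Section III describes the models, Section IV states the results and an example, and Section V contains the proofs.

## II. Notation

Logarithms are natural, $\bar\lambda\triangleq1-\lambda$, and $|a|^+\triangleq\max(a,0)$. A sequence of $n$ vectors is written $\mathbf x=(x_1,\dots,x_n)$. Matrices act on it letter by letter, and $\hat\Sigma(\mathbf x)\triangleq\frac1n\sum_ix_ix_i^{\mathsf T}$. The semidefinite order is $\preceq$, and scalar functions of symmetric matrices act on eigenvalues. We write $\gamma$ for the standard Gaussian law in any dimension, $h$ for differential entropy, $h_b$ for binary entropy, $\mathbb I$ for mutual information and $\mathbb D$ for relative entropy.

## III. Joint communication and sensing models

### A. Separate Sensing Receiver

A message $w\in[1;M]$ is encoded into $\mathbf x_w\in(\mathbb R^t)^n$. We fix a compact set $\mathcal K$ of positive semidefinite matrices, and require that each codeword satisfy $\hat\Sigma(\mathbf x_w)\preceq\Sigma$ for some $\Sigma\in\mathcal K$. Total and per-antenna power constraints are examples. The communication receiver and the sensor observe, respectively,
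$$\mathbf Y=H\mathbf x_w+\mathbf N,\qquad \mathbf Z=sG\mathbf x_w+\mathbf N'.$$
The noises are standard Gaussian, $H$ and $G$ are arbitrary real matrices, and $G$ has $d$ rows. The fixed state $s\in\{0,1\}$ indicates whether a target is present. Complex channels are covered by separating real and imaginary parts.

The decoder estimates $w$ from $\mathbf Y$. The sensor forms an estimate $\hat s$ from $\mathbf Z$ and a backhaul index, which is a function of $w$ taking at most $e^{nR_b}$ values. The case $R_b=0$ is purely bi-static, and a large $R_b$ gives the mono-static model.

### B. Common Receiver

In the bi-static model of [1], one receiver observes the output of a memoryless channel $W_{Y|X,s}$, with $s$ fixed in a finite set $\mathcal S$, and estimates both $w$ and $s$. We consider discrete channels, as well as the Gaussian channel
$$\mathbf Y=O_sG\mathbf x_w+\mathbf N,\qquad O_s^{\mathsf T}O_{s'}=\mathbf 1\{s=s'\}\,I,\qquad|\mathcal S|\ge2,\tag{1}$$
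under the constraint $\mathcal K$. We call these states *resolvable*. They model, for instance, directions of arrival with orthogonal array responses.

### C. Performance Evaluation Metrics

Let $P_{\rm c}$ be the decoding-error probability, maximized over messages and states. Let $P_s\triangleq\max_w\mathbb P(\hat s\ne s\mid w,s)$.

**Definition 1 (Achievability).** A rate $R\ge0$ and exponents $(E_s)$ are achievable if, for every $\epsilon>0$, there are codes of arbitrarily large length $n$ with
$$\log M\ge n(R-\epsilon),\qquad P_{\rm c}\le\epsilon,\qquad P_s\le e^{-n(E_s-\epsilon)}\ \text{ for all }s.$$
For the common receiver we take all $E_s$ equal to $E$ and, as in [1], write $\mathbf C^{(b)}$ for the set of achievable pairs $(R,E)$.

## IV. Main results

### A. Separate Sensing Receiver

For $K\succeq0$, set
$$B\triangleq K^{1/2},\qquad A\triangleq I+BH^{\mathsf T}HB,\qquad C(K)\triangleq\tfrac12\log\det A=\tfrac12\log\det(I+HKH^{\mathsf T}).$$
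For $u\ge0$, let
$$\Omega(u)\triangleq\max_{v>0}\Big\{\sqrt{uv}-\tfrac12(v-1-\log v)\Big\}=\frac{u+\sqrt{u^2+4u}}4+\operatorname{arsinh}\frac{\sqrt u}2 .$$
This function is concave, because the maximand is jointly concave. For $\lambda\in(0,1)$, define
$$F(\Gamma)\triangleq\operatorname{tr}\Omega\big(\lambda^2GB(I-\Gamma)BG^{\mathsf T}\big)+\frac\lambda2\log\det\Gamma-\frac{\lambda^2}2\operatorname{tr}(GKG^{\mathsf T}),$$
$$\ell_\lambda(K)\triangleq\max_{0\prec\Gamma\preceq I}\Big\{F(\Gamma)+\frac{\bar\lambda}2\sum_{j=1}^t\min(\log\theta_j,0)\Big\},\tag{2}$$
where $\theta_1,\dots,\theta_t$ are the eigenvalues of $\Theta\triangleq A^{1/2}\Gamma A^{1/2}$. Problem (2) is a concave maximization over one $t\times t$ matrix.

**Theorem 2.** *Let $E_0,E_1>0$. The triple $(R,E_0,E_1)$ is achievable if and only if there exist $\lambda\in(0,1)$, $\Sigma\in\mathcal K$ and $0\preceq K\preceq\Sigma$ such that*
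$$R\le\min\{C(\Sigma),\,R_b+C(K)\},\qquad \bar\lambda E_0+\lambda E_1\le\frac{\lambda\bar\lambda}2\operatorname{tr}(G\Sigma G^{\mathsf T})-\ell_\lambda(K).\tag{3}$$

*Proof.* See Sections V-B and V-C. ∎

The matrix $K$ is the covariance of the part of the signal that the sensor does not know, and $\ell_\lambda(K)$ is the exact price of not knowing it. When $R_b\ge R$, one can take $K=0$, which gives the coherent condition $\sqrt{E_0}+\sqrt{E_1}\le\sqrt{\operatorname{tr}(G\Sigma G^{\mathsf T})/2}$. When $R_b=0$, the remaining covariance $\Sigma-K$ is carried by a deterministic pilot. No time sharing is needed.

The unknown part is sent as at most $t$ independently coded streams with successive decoding, as in [18]. Every such decomposition achieves the rate $C(K)$. The one that is optimal for sensing is read off the optimality conditions of (2).

The converse relies on the following inequality. Let $\mathbf X\in(\mathbb R^t)^n$ have finite second moment. For any jointly distributed $\mathbf T\in(\mathbb R^d)^n$ with finite second moment and finite $h(\mathbf T|\mathbf X)$, put
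$$L_\lambda(\mathbf X,\mathbf T)\triangleq\bar\lambda\,\mathbb I(\mathbf X;\mathbf T)-\mathbb D\big(P_{\mathbf T|\mathbf X}\,\|\,\mathcal N(\lambda G\mathbf X,I)\,|\,P_{\mathbf X}\big),\tag{4}$$
and let $L_\lambda(\mathbf X)\triangleq\sup_{\mathbf T}L_\lambda(\mathbf X,\mathbf T)\ge0$. Then $L_\lambda(\mathbf X)/\bar\lambda$ is the variational form of the Augustin information [19] of order $1/\lambda$ for the channel with matrix $\lambda G$.

**Theorem 3 (Extremal inequality).** *Suppose that $\frac1n\sum_i\operatorname{Cov}(X_i)\preceq\Sigma$ and $\mathbf Y=H\mathbf X+\mathbf N$. For every $\lambda\in(0,1)$, there exists $0\preceq K\preceq\Sigma$ such that*
$$\mathbb I(\mathbf X;\mathbf Y)=nC(K)\qquad\text{and}\qquad L_\lambda(\mathbf X)\ge n\,\ell_\lambda(K).$$

*Proof.* See Section V-D. ∎

### B. Common Receiver

**Theorem 4.** *Consider the channel (1), and define $C$ and $\ell_{1/2}$ with $H=G$. A pair $(R,E)$ with $E>0$ belongs to $\mathbf C^{(b)}$ if and only if there exist $\Sigma\in\mathcal K$ and $0\preceq K\preceq\Sigma$ such that*
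$$R\le C(K),\qquad E\le\tfrac14\operatorname{tr}(G\Sigma G^{\mathsf T})-2\ell_{1/2}(K).$$

*Proof.* See Section V-E. ∎

General discrete channels behave very differently.

**Theorem 5.** *No algorithm takes a finite compound channel with rational transition probabilities and integers $a,e\ge0$, and decides whether $(a\log2,\,e\log2)\in\mathbf C^{(b)}$.*

*Proof.* See Section V-F. ∎

*Remark 1.* The number of states is part of the input in Theorem 5. A single-letter formula with computably bounded auxiliary alphabets would express membership as a first-order sentence over the real exponential field. Such sentences are decidable if Schanuel's conjecture holds [20]. Under that conjecture, no formula of this kind, including the inner bound of [1], equals $\mathbf C^{(b)}$ for all channels.

### C. Numerical Example

Let $H=I_2$, $G=(2\ \ 0)$, total power $2$, $R_b=0$ and $E_0=E_1=E$. At the capacity $R=\log2$, (3) forces $K=\Sigma=I$. By symmetry and concavity, $\Gamma$ in (2) can be taken diagonal, which gives $\ell_\lambda(I)=\frac{\bar\lambda}2\log2$ for $\lambda\ge\frac12$. The exponent bound in (3) is concave in $\lambda$, so the optimal exponent is $\frac18(2-\frac12\log2)^2$.

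| Scheme | $E$ |
|---|---|
| Data modeled as i.i.d. Gaussian symbols | $\approx0.156$ |
| One random codebook across both antennas | $<0.27$ |
| Optimal bi-static code (one stream per antenna) | $\approx0.342$ |
| Mono-static sensing | $0.5$ |

The first row is the Chernoff information between $\mathcal N(0,1)$ and $\mathcal N(0,5)$. For the second row, a single random codebook of rate below $\log2$ is also decodable over the channel $H=(\sqrt3\ \ 0)$. Theorem 2, applied to that channel with $\mathcal K=\{I\}$, limits its exponent to about $0.266$ as its rate approaches $\log 2$.

## V. Detailed Proofs

### A. Preliminary Lemmas

Expanding (4) gives
$$L_\lambda(\mathbf X,\mathbf T)=\bar\lambda h(\mathbf T)+\lambda h(\mathbf T|\mathbf X)-\tfrac12\mathbb E\|\mathbf T-\lambda G\mathbf X\|^2-\tfrac{nd}2\log2\pi\tag{5}$$
$$=\lambda\mathbb E\langle G\mathbf X,\mathbf T\rangle-\mathbb D(P_{\mathbf T}\|\gamma)-\lambda\mathbb I(\mathbf X;\mathbf T)-\tfrac{\lambda^2}2\mathbb E\|G\mathbf X\|^2.\tag{6}$$
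In particular, $L_\lambda(\mathbf X)$ is invariant under translations of $\mathbf X$, and
$$\Lambda_\lambda(\mathbf X)\triangleq\inf_{\mathbf T}\big\{\bar\lambda\mathbb D(P_{\mathbf T}\|\gamma)+\lambda\mathbb D(P_{\mathbf T|\mathbf X}\|\mathcal N(G\mathbf X,I)|P_{\mathbf X})\big\}=\tfrac{\lambda\bar\lambda}2\mathbb E\|G\mathbf X\|^2-L_\lambda(\mathbf X).\tag{7}$$

**Lemma 6.** *If $U\sim\mathcal N(0,J)$, then $\mathbb E\langle U,T\rangle-\mathbb D(P_T\|\gamma)\le\operatorname{tr}\Omega(J)$ for every $T$ with finite second moment. Equality holds for some $T$ generated from $U$ and independent noise.*

*Proof.* Work in an eigenbasis of $J$, and let $v_j=\mathbb ET_j^2$. Then $\mathbb EU_jT_j\le\sqrt{J_{jj}v_j}$ and $\mathbb D(P_T\|\gamma)\ge\frac12\sum_j(v_j-1-\log v_j)$. For equality, let $T_j$ be the positive multiple of $U_j$ with the optimal variance, or an independent standard Gaussian if $J_{jj}=0$. ∎

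Fix $b$ such that every codeword satisfies $\|G\mathbf x_w\|^2\le nb$, and write $W_w\triangleq\mathcal N(G\mathbf x_w,I)$. A *constant fraction* means a fraction bounded away from zero uniformly in $n$ and in the code.

**Lemma 7.** *Let $\chi:\mathbb R_+\to\mathbb R$ be convex and continuously differentiable, with $\chi'\in[\delta,1/\delta]$ for some $\delta>0$. For any $M$ codewords, there are laws $V_w$ and a Lipschitz function $\psi$ such that, with*
$$d_w\triangleq\tfrac1n\mathbb D(V_w\|W_w),\qquad\zeta_w\triangleq\tfrac1n\mathbb E_{V_w}\psi,\qquad\sigma_w\triangleq\chi'(d_w),$$
*the following hold.*

1. *$Q\triangleq\frac1M\sum_wV_w=e^\psi\gamma$, and $V_w=e^{-\psi/\sigma_w}W_w/c_w$ with $-\sigma_w\log c_w=n(\zeta_w+\sigma_wd_w)$.*
2. *$\operatorname{Var}_{V_w}\psi\le nb$.*
3. *$\mathbb E_P\psi+\sigma_w\mathbb D(P\|W_w)\ge n(\zeta_w+\sigma_wd_w)$ whenever $\mathbb D(P\|W_w)<\infty$. Moreover, $\zeta_w+\sigma_wd_w\le b/2$.*
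4. *If $\chi(u)=\lambda u/\bar\lambda$ and $\mathbf X$ is uniform on the codewords, then $\Lambda_\lambda(\mathbf X)=\frac nM\sum_w(\bar\lambda\zeta_w+\lambda d_w)$.*

*Proof.* Minimize $\mathbb D(Q\|\gamma)+\frac nM\sum_w\chi(d_w)$ over $(V_w)$. A minimizer exists because relative entropy is weakly lower semicontinuous and has compact sublevel sets.

Each $V_w$ is equivalent to $W_w$. Otherwise, moving mass $\eta$ to a $V_w$-null set of positive $W_w$-measure would lower the second term by order $\eta\log(1/\eta)$. By convexity, it would raise the first by only $O(\eta)$.

Let $\psi=\log(dQ/d\gamma)$. Perturbing $V_w$ to $(1+\eta f)V_w$, with $f$ bounded and of mean zero, shows that $\psi+\sigma_w\log(dV_w/dW_w)$ is almost everywhere constant. This proves part 1.

It follows that, for almost every $\mathbf z$, the value $\psi(\mathbf z)$ is the unique root $u$ of
$$\frac1M\sum_wc_w^{-1}\exp\Big(\langle G\mathbf x_w,\mathbf z\rangle-\tfrac12\|G\mathbf x_w\|^2-(1+\sigma_w^{-1})u\Big)=1.$$
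Define $\psi$ everywhere by this equation. The left side is jointly convex and decreasing in $u$, so $\psi$ has a convex epigraph. Implicit differentiation shows that $\psi$ is smooth, with $\|\nabla\psi\|\le\max_w\|G\mathbf x_w\|$. Hence $V_w$ has a density $e^{-\varphi}$ with $\nabla^2\varphi\succeq I$. The Brascamp–Lieb inequality [21] states that such a law satisfies $\operatorname{Var}f\le\mathbb E\|\nabla f\|^2$, which proves part 2.

The first claim of part 3 is $\mathbb D(P\|V_w)\ge0$. Since $\mathbb E_\gamma e^\psi=1$, we also have
$$\mathbb E_P\psi\le\mathbb D(P\|\gamma).\tag{8}$$
Taking $P=W_w$ in both inequalities gives the second claim. In part 4, "$\ge$" follows from (8) and part 3, and equality is attained by $P_{\mathbf T|\mathbf X=\mathbf x_w}=V_w$. ∎

### B. Achievability Proof of Theorem 2

Fix $\lambda,\Sigma,K$ satisfying (3).

*a) Choice of the streams.* Regard (2) as a problem in $\Theta$, and let $\Theta^*$ be a maximizer, with eigenvalues $\theta_j$. The function $g(\Theta)=\operatorname{tr}\min(\log\Theta,0)$ is concave and continuous on the positive definite cone. By the sum rule for supergradients, $g$ has a supergradient $D$ at $\Theta^*$ such that $\Theta^*$ maximizes $F+\frac{\bar\lambda}2\operatorname{tr}(D\Theta)$.

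A supergradient of a spectral function is diagonal in some orthonormal eigenbasis $(e_j)$ of $\Theta^*$, and its diagonal is a supergradient of the function of the eigenvalues [22]. Thus $D=\sum_j(m_j/\theta_j)e_je_j^{\mathsf T}$ with $m_j\in[0,1]$, where $m_j=1$ if $\theta_j<1$ and $m_j=0$ if $\theta_j>1$. Order the indices so that $m_1\ge\dots\ge m_t$. Concavity of the logarithm gives
$$\sum_jm_j\log(e_j^{\mathsf T}\Theta e_j)\le g(\Theta^*)+\operatorname{tr}\big(D(\Theta-\Theta^*)\big).$$
With $v_j\triangleq A^{1/2}e_j$, we conclude that
$$F(\Gamma)+\frac{\bar\lambda}2\sum_jm_j\log(v_j^{\mathsf T}\Gamma v_j)\le\ell_\lambda(K)\qquad\text{for all }0\prec\Gamma\preceq I.\tag{9}$$

Let $(q_j)$ be the Gram–Schmidt orthonormalization of $(v_j)$, and write $\xi^{(j)}\triangleq q_j^{\mathsf T}\xi$ for $\xi\in\mathbb R^t$. Suppose that $\xi\sim\gamma$ and $Y=HB\xi+N$. Then $\operatorname{Cov}(\xi|Y)=A^{-1}$, so the variables $v_j^{\mathsf T}\xi$ are independent with unit variance given $Y$. Also, $v_j^{\mathsf T}\xi$ equals $(q_j^{\mathsf T}v_j)\xi^{(j)}$ plus a combination of earlier coordinates. Therefore
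$$r_j\triangleq\mathbb I(\xi^{(j)};Y|\xi^{(<j)})=\log|q_j^{\mathsf T}v_j|,\qquad\sum_jr_j=C(K).\tag{10}$$

*b) Definition of the code.* Let $R_u=\min\{R_b,C(\Sigma)-C(K)\}$, and fix $0<\eta<\epsilon$. Draw $\lfloor e^{n|R_u-\epsilon|^+}\rfloor$ cloud centers $\mathbf u$ with i.i.d. $\mathcal N(0,(1-\eta)(\Sigma-K))$ letters. For each $j$, draw $\lfloor e^{n|r_j-\epsilon|^+}\rfloor$ scalar words $\boldsymbol\xi^{(j)}$ with i.i.d. $\mathcal N(0,1-\eta)$ letters.

A message selects one word from each codebook, and its codeword is $\mathbf x=\mathbf u+B\boldsymbol\xi$. The backhaul carries the index of $\mathbf u$. By (3), the rate is at least $R-O(\epsilon)$.

For small $\eta$, successive decoding of $\mathbf u,\boldsymbol\xi^{(1)},\dots,\boldsymbol\xi^{(t)}$ has vanishing average error probability. By the law of large numbers, for large $n$ there is then a realization in which at least half of the messages have error probability at most $\epsilon$ and satisfy
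$$\hat\Sigma(\boldsymbol\xi)\preceq I,\qquad(1-\epsilon)\Sigma\preceq\hat\Sigma(\mathbf x)\preceq\Sigma.\tag{11}$$
We keep only those messages.

*c) Loss analysis.* Fix a nonempty cloud, and let $\mathbf X$ be uniform on it. We claim that $L_\lambda(\mathbf X)\le n\ell_\lambda(K)$. By translation invariance, we may take $\mathbf X=B\boldsymbol\xi$. Let $\mathbf T$ be generated from $\mathbf X$.

Let $\xi'$ be an independent centered Gaussian vector with covariance $I-\mathbb E\hat\Sigma(\boldsymbol\xi)$. Let $(\xi_*,T_*)$ be centered Gaussian, with covariance equal to the time-averaged second-moment matrix of $(\xi_i+\xi',\,T_i+\lambda GB\xi')$. Then $\xi_*\sim\gamma$ and
$$n\,\mathbb E\|T_*-\lambda GB\xi_*\|^2=\mathbb E\|\mathbf T-\lambda G\mathbf X\|^2.$$
The Gaussian maximum-entropy bound, applied to linear prediction errors, gives
$$h(\mathbf T|\boldsymbol\xi^{(\le j)})\le n\,h(T_*|\xi_*^{(\le j)}),\qquad0\le j\le t.\tag{12}$$

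Put $\Gamma=\operatorname{Cov}(\xi_*|T_*)$, which is positive definite by the case $j=t$. Stream $k$ takes at most $e^{nr_k}$ values, so (10) and (12) give, for each $j$,
$$\begin{aligned}\tfrac1nh(\mathbf T)&\le\sum_{k\le j}r_k+h(T_*|\xi_*^{(\le j)})\\&=h(T_*)+\tfrac12\sum_{k\le j}\log\operatorname{Var}\big(v_k^{\mathsf T}\xi_*\,\big|\,T_*,\xi_*^{(<k)}\big)\\&\le h(T_*)+\tfrac12\sum_{k\le j}\log(v_k^{\mathsf T}\Gamma v_k).\end{aligned}$$
Average these bounds with weights $m_j-m_{j+1}$, where $m_0=1$ and $m_{t+1}=0$. Insert the result into (5), together with (12) for $j=t$, and rearrange as in (6):
$$\begin{aligned}\tfrac1nL_\lambda(\mathbf X,\mathbf T)\le{}&\lambda\mathbb E\langle GB\xi_*,T_*\rangle-\mathbb D(P_{T_*}\|\gamma)+\tfrac\lambda2\log\det\Gamma-\tfrac{\lambda^2}2\operatorname{tr}(GKG^{\mathsf T})\\&+\tfrac{\bar\lambda}2\sum_km_k\log(v_k^{\mathsf T}\Gamma v_k).\end{aligned}$$
Lemma 6 with $U=\lambda GB\,\mathbb E[\xi_*|T_*]$ bounds the first line by $F(\Gamma)$, and (9) proves the claim. By (7) and (11),
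$$\tfrac1n\Lambda_\lambda(\mathbf X)\ge\tfrac{\lambda\bar\lambda}2\operatorname{tr}(G\Sigma G^{\mathsf T})-\ell_\lambda(K)-O(\epsilon).\tag{13}$$

*d) Detection-error analysis and expurgation.* Apply Lemma 7 to each cloud with $\chi(u)=\sigma u$, where $\sigma=\lambda/\bar\lambda$. By (3) and (13), the numbers $\zeta_w+\sigma d_w$ have average at least $E_0+\sigma E_1-O(\epsilon)$. They are at most $b/2$, so a constant fraction of them exceed this bound minus $\epsilon$. Keep the corresponding messages.

The sensor knows the cloud, and declares $\hat s=1$ when $\psi(\mathbf Z)\ge nE_0$. Markov's inequality gives $P_0\le e^{-nE_0}$ and
$$W_w(\psi<nE_0)\le e^{nE_0/\sigma}c_w\le e^{-n(E_1-O(\epsilon))}.\qquad∎$$

### C. Converse Proof of Theorem 2

The Chernoff bound need not be tight for mixtures. The next lemma shows that it is tight on a large subcode.

**Lemma 8.** *Let $E_0>0$ and $0<2\epsilon<E_1$. Suppose that a set $\mathcal A$ satisfies $\gamma(\mathcal A)\le e^{-nE_0}$ and $W_w(\mathcal A^c)\le e^{-nE_1}$ for all $w$. For large $n$, there are $\lambda\in(0,1)$ and a constant fraction of the codewords such that $\mathbf X$, uniform on them, satisfies*
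$$\Lambda_\lambda(\mathbf X)\ge n(\bar\lambda E_0+\lambda E_1-4\epsilon).$$

*Proof.* Put $E'=E_1-2\epsilon$. Apply Lemma 7 with a function $\chi$ such that $\chi(0)\ge-\epsilon$, $\chi(E')=0$ and $\chi(E_1-\epsilon)\ge E_0$.

Under $V_w$, the variable $\log(dV_w/dW_w)$ has mean $nd_w$ and variance at most $nb/\delta^2$. If $d_w\le E_1-\epsilon$, a change of measure and Chebyshev's inequality give
$$V_w(\mathcal A^c)\le e^{n(E_1-\epsilon/2)}W_w(\mathcal A^c)+\frac{4b}{n\delta^2\epsilon^2}=o(1).$$
If $d_w>E_1-\epsilon$, then $\chi(d_w)\ge E_0$. In both cases,
$$E_0V_w(\mathcal A)+\chi(d_w)\ge E_0-\epsilon-o(1).$$

Data processing gives $\frac1M\sum_w\zeta_w=\frac1n\mathbb D(Q\|\gamma)\ge E_0Q(\mathcal A)-\frac{\log2}n$. Convexity gives $\chi(d_w)\le\sigma_w(d_w-E')$. So the numbers $\beta_w\triangleq\zeta_w+\sigma_w(d_w-E')$ have average at least $E_0-2\epsilon$ for large $n$.

Since $\beta_w\le b/2$, a constant fraction of the words have $\beta_w\ge E_0-3\epsilon$. Since $\sigma_w\in[\delta,1/\delta]$, a constant fraction of these have $\sigma_w\in[\sigma-\epsilon/E_1,\sigma]$ for a common $\sigma$. For such words, part 3 of Lemma 7 gives
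$$\mathbb E_P\psi+\sigma\mathbb D(P\|W_w)\ge n(\beta_w+\sigma_wE')\ge n(E_0-4\epsilon+\sigma E').$$
Take $P=P_{\mathbf T|\mathbf X=\mathbf x_w}$, average over the subcode, and apply (8) to $P_{\mathbf T}$. Dividing by $1+\sigma$ proves the lemma with $\lambda=\sigma/(1+\sigma)$. ∎

Now take a code as in Definition 1, with $\epsilon$ small and $n$ large. By compactness of $\mathcal K$, there is $\Sigma\in\mathcal K$ such that a constant fraction of the codewords satisfy $\hat\Sigma(\mathbf x_w)\preceq\Sigma+\epsilon I$. Fano's inequality on this subcode gives $R\le C(\Sigma)+O(\epsilon)$.

A fraction at least $e^{-nR_b}$ of these words share one backhaul index, and hence one decision region. Apply Lemma 8 to them, with exponents $E_s-\epsilon$. Together with Fano's inequality, this yields $\lambda$ and $\mathbf X$ such that
$$\tfrac1n\mathbb I(\mathbf X;\mathbf Y)\ge R-R_b-O(\epsilon),\qquad\tfrac1n\Lambda_\lambda(\mathbf X)\ge\bar\lambda E_0+\lambda E_1-5\epsilon.$$
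By (7) and Theorem 3, some $K\preceq\Sigma+\epsilon I$ satisfies (3) up to $O(\epsilon)$.

Since $\Lambda_\lambda(\mathbf X)\le\lambda\bar\lambda nb/2$ and $E_0,E_1>0$, the parameter $\lambda$ stays away from $0$ and $1$. The function $\ell_\lambda(K)$ is a supremum of continuous functions of $(\lambda,K)$, so it is lower semicontinuous. Any limit point of $(\lambda,\Sigma,K)$ as $\epsilon\to0$ therefore satisfies (3). ∎

### D. Proof of Theorem 3

Call $(\mathbf Y,\mathbf T)$ *admissible* for $\mathbf X$ if $\mathbf T$ is as in (4) and $\mathbf Y-H\mathbf X$ is standard Gaussian and independent of $\mathbf X$. The variable $\mathbf T$ may depend on this noise. Taking the infimum over admissible pairs, define
$$\begin{aligned}\Phi(\mathbf X)&\triangleq\inf\big\{\bar\lambda\mathbb I(\mathbf X;\mathbf Y,\mathbf T)-L_\lambda(\mathbf X,\mathbf T)\big\}\\&=\inf\big\{\bar\lambda\mathbb I(\mathbf X;\mathbf Y|\mathbf T)+\mathbb D(P_{\mathbf T|\mathbf X}\|\mathcal N(\lambda G\mathbf X,I)|P_{\mathbf X})\big\}.\end{aligned}\tag{14}$$
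Choosing $\mathbf T=\lambda G\mathbf X$ plus independent standard Gaussian noise shows that $0\le\Phi(\mathbf X)\le\mathbb I(\mathbf X;\mathbf Y)$. Hence a nearly optimal $\mathbf T$ has second moment $O(n+\mathbb E\|\mathbf X\|^2)$. The first line of (14) also gives
$$L_\lambda(\mathbf X)\ge\bar\lambda\mathbb I(\mathbf X;\mathbf Y)-\Phi(\mathbf X).\tag{15}$$

For $\kappa\ge0$ and $\Pi\succ0$, let
$$\Psi(\mathbf X)\triangleq\Phi(\mathbf X)-\kappa\,\mathbb I(\mathbf X;\mathbf Y)-\sum_i\operatorname{tr}(\Pi\operatorname{Cov}X_i).$$
This functional is invariant under translations and under orthogonal mixing of the time indices. Let $\Psi^*\ge0$ be its supremum for $n=1$, which is finite because $C$ grows logarithmically.

*a) Tensorization.* If the letters of $\mathbf X$ are independent, then
$$\Psi(\mathbf X)\ge\sum_i\Psi(X_i).\tag{16}$$
Indeed, by (6), the objective in (14) is $\bar\lambda\mathbb I(\mathbf X;\mathbf Y,\mathbf T)+\lambda\mathbb I(\mathbf X;\mathbf T)+\mathbb D(P_{\mathbf T}\|\gamma)$ plus per-letter terms. Each of these three terms is superadditive, and the rest of $\Psi$ is additive.

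For arbitrary $\mathbf X=(X_1,\mathbf X')$, we claim that
$$\Psi(\mathbf X)\le\Psi(X_1)+(n-1)\Psi^*-\sum_{i\ge2}\operatorname{tr}\big(\Pi\operatorname{Cov}\mathbb E[X_i|Y_1]\big)\le n\Psi^*.\tag{17}$$
Generate $U=(Y_1,T_1)$ from $X_1$ by a kernel that is nearly optimal for $\Phi(X_1)$. Given $U=u$, generate $(\mathbf Y',\mathbf T')$ from $\mathbf X'$ by a kernel that is nearly optimal for the law $P_{\mathbf X'|U=u}$. The objective and the constraints are Borel in the joint law, so a universally measurable nearly optimal choice exists [23, Prop. 7.50]. The resulting pair is admissible, and
$$\begin{aligned}\mathbb I(\mathbf X;\mathbf Y,\mathbf T)&=\mathbb I(X_1;U)+\mathbb I(\mathbf X';\mathbf Y',\mathbf T'|U),\\ h(\mathbf T)&\ge h(T_1)+h(\mathbf T'|U),\\ h(\mathbf T|\mathbf X)&\ge h(T_1|X_1)+h(\mathbf T'|\mathbf X',U),\\ \mathbb I(\mathbf X;\mathbf Y)&\ge\mathbb I(X_1;Y_1)+\mathbb I(\mathbf X';\mathbf Y'|U),\\ \operatorname{Cov}X_i&\succeq\mathbb E\operatorname{Cov}(X_i|U)+\operatorname{Cov}\mathbb E[X_i|Y_1].\end{aligned}$$
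By induction on $n$, each conditional law of $\mathbf X'$ has $\Psi\le(n-1)\Psi^*$. With (5), these relations prove (17).

*b) Continuity.* For $n=1$, the functionals $\Phi$ and $\Psi$ are continuous in the quadratic Wasserstein distance $\mathsf W_2$. To see this, let $\mathbb E\|X-\tilde X\|^2\le\eta^2<1$. Let $(Y,T)$ be nearly optimal for $X$, and conditionally independent of $\tilde X$ given $X$. With fresh standard Gaussian noise $\tilde N$, put
$$\tilde Y=\sqrt{1-\eta}\,Y+H\big(\tilde X-\sqrt{1-\eta}\,X\big)+\sqrt\eta\,\tilde N.$$
Then $(\tilde Y,T)$ is admissible for $\tilde X$. Moreover, $\mathbb I(\tilde X;T)\le\mathbb I(X;T)$ and
$$\mathbb I(\tilde X;\tilde Y,T)\le\mathbb I(X;Y,T)+\frac1{2\eta}\mathbb E\big\|H(\tilde X-\sqrt{1-\eta}\,X)\big\|^2=\mathbb I(X;Y,T)+O(\eta).$$
The remaining terms of (6) change by $O(\eta)$, with constants uniform over bounded second moments. Exchanging $X$ and $\tilde X$ proves continuity of $\Phi$. The same argument without $T$ applies to $\mathbb I(X;Y)$.

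*c) Existence of a maximizer.* Let $\mathcal E$ be an event of probability $p$ determined by $X$. Using separate nearly optimal kernels on $\mathcal E$ and on its complement gives
$$\Psi(X)\le p\,\Psi(X|\mathcal E)+(1-p)\Psi^*+h_b(p).$$
A centered maximizing sequence has bounded second moments because $\Pi\succ0$. A subsequence thus converges weakly to some $X$ with finite second moment.

Let $\mathcal E$ be a large centered ball whose boundary is null for $X$. The laws conditioned on $\mathcal E$ converge in $\mathsf W_2$. The inequality above then gives $\Psi(X|\mathcal E)\ge\Psi^*-h_b(p)/p$, with $p=\mathbb P(X\in\mathcal E)$. Letting the radius grow shows that $\Psi(X)=\Psi^*$.

*d) Gaussian maximizers.* Take $k$ independent centered copies of a maximizer, and rotate them so that the first letter is their normalized sum. By (16) and (17), that sum is a maximizer. By the central limit theorem in $\mathsf W_2$, some Gaussian law is a maximizer.

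Next, let $X_1\sim\mathcal N(0,K_1)$ and $X_2\sim\mathcal N(0,K_2)$ be independent maximizers. For $0<\alpha<\pi/2$, put
$$X_+=X_1\cos\alpha+X_2\sin\alpha,\qquad X_-=X_2\cos\alpha-X_1\sin\alpha.$$
By (16) and (17), $X_+$ is a maximizer and $\mathbb E[X_-|Y_+]=0$. The latter implies $(K_2-K_1)H^{\mathsf T}=0$. Hence *the covariances of the Gaussian maximizers form a convex set, on which $C$ is constant.*

*e) Removal of the multipliers.* Let $\phi(K)$ be the value of $\Phi$ at $\mathcal N(0,K)$, and let $r=\frac1n\mathbb I(\mathbf X;\mathbf Y)$. Fix $\epsilon>0$. For $\kappa\ge0$ and $\Pi\succeq\epsilon I$, steps a) and d) give
$$\tfrac1n\Phi(\mathbf X)\le\max_{K\succeq0}\Big\{\phi(K)+\kappa\big(r+\epsilon-C(K)\big)+\operatorname{tr}\big(\Pi(\Sigma+\epsilon I-K)\big)\Big\}.$$
The right side is convex in $(\kappa,\Pi)$. It is coercive, as the choice $K=0$ shows, so it has a minimizer.

Near that minimizer, $K$ can be restricted to a compact set. By Danskin's theorem, the subdifferential is the convex hull of the pairs $(r+\epsilon-C(K),\,\Sigma+\epsilon I-K)$ over maximizing $K$. By step d), these pairs already form a convex set. The optimality conditions therefore hold for a single maximizer $K$:
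$$C(K)\le r+\epsilon,\qquad\kappa\big(r+\epsilon-C(K)\big)=0,$$
$$K\preceq\Sigma+\epsilon I,\qquad\operatorname{tr}\big((\Pi-\epsilon I)(\Sigma+\epsilon I-K)\big)=0.$$
Thus $\frac1n\Phi(\mathbf X)\le\phi(K)+\epsilon\operatorname{tr}(\Sigma+\epsilon I)$. Letting $\epsilon\to0$ gives $K_0\preceq\Sigma$ with $C(K_0)\le r$ and $\Phi(\mathbf X)\le n\phi(K_0)$.

The function $\phi$ is nondecreasing. Indeed, let $X=X_0+X_1$ with independent summands, and let $(Y,T)$ be generated from $X$. Conditioning on $X_1$ preserves the divergence in (14) and does not increase $\mathbb I(X;Y|T)$, so $\Phi(X)\ge\Phi(X_0)$.

Since $r\le C(\Sigma)$, some $K$ on the segment from $K_0$ to $\Sigma$ has $C(K)=r$. For this $K$, (15) gives
$$\tfrac1nL_\lambda(\mathbf X)\ge\bar\lambda C(K)-\phi(K).\tag{18}$$

*f) Evaluation.* Let $X=B\xi$ with $\xi\sim\gamma$, and let $\Gamma$ attain (2). Put $\hat A=A^{1/2}\max(I,\Theta^{-1})A^{1/2}$, so that $\hat A\succeq A$ and $\hat A\succeq\Gamma^{-1}$.

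A Gaussian channel can be simulated from any Gaussian channel with a larger Gram matrix. From $(\hat A-I)^{1/2}\xi+N_0$, we can therefore generate both
$$Y=HB\xi+N\qquad\text{and}\qquad O=(\Gamma^{-1}-I)^{1/2}\xi+N_1,$$
where each noise is standard Gaussian and independent of $\xi$. Note that $\operatorname{Cov}(\xi|O)=\Gamma$.

Let $T$ attain equality in Lemma 6 for $U=\lambda GB\,\mathbb E[\xi|O]$. Since $\mathbb I(X;T)\le-\frac12\log\det\Gamma$, (6) gives $L_\lambda(X,T)\ge F(\Gamma)$. Data processing gives
$$\mathbb I(X;Y,T)\le\tfrac12\log\det\hat A=C(K)-\tfrac12\sum_j\min(\log\theta_j,0).$$
Hence $\phi(K)\le\bar\lambda C(K)-\ell_\lambda(K)$, and (18) completes the proof. ∎

### E. Proof of Theorem 4

Let $\mathbf Z_{s'}=O_{s'}^{\mathsf T}\mathbf Y$. Given $(w,s)$, these blocks are independent, with $\mathbf Z_s\sim W_w$ and $\mathbf Z_{s'}\sim\gamma$ for $s'\ne s$. The rest of $\mathbf Y$ is independent noise. We use Lemma 7 with $\chi(u)=u$, for which the average of $\zeta_w+d_w$ is $\frac2n\Lambda_{1/2}(\mathbf X)$.

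*a) Achievability.* Use the code of Section V-B with $H=G$, $R_b=0$ and $\lambda=\frac12$. By (13), a constant fraction of its words have $\zeta_w+d_w\ge E-O(\epsilon)$, and we keep those. The receiver chooses $\hat s$ to maximize $\psi(\mathbf Z_{s'})$, and then decodes from $\mathbf Z_{\hat s}$. The detection-error probability of message $w$ is at most
$$|\mathcal S|\,\mathbb E_{W_w}[e^{-\psi}]\,\mathbb E_\gamma[e^\psi]=|\mathcal S|\,e^{-n(\zeta_w+d_w)}.$$

*b) Converse.* As in Section V-C, restrict the code to words with $\hat\Sigma(\mathbf x_w)\preceq\Sigma+\epsilon I$, and let $\mathbf X$ be uniform on them. We have $d_w\ge0$ and $\zeta_w+d_w\le b/2$. We also have $\zeta_w\ge-\frac1n\log M$, because $Q\ge V_w/M$. By Fano's inequality, the pairs $(\zeta_w,d_w)$ thus lie in a bounded set independent of $n$.

Consequently, there are numbers $\zeta_\circ,d_\circ$ with $\zeta_\circ+d_\circ\le\frac2n\Lambda_{1/2}(\mathbf X)+\epsilon$, and a constant fraction $\mathcal B$ of the words on which $\zeta_w\le\zeta_\circ$ and $d_w\le d_\circ$. Let $Q_{\mathcal B}$ be the average of $V_w$ over $\mathcal B$.

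Fix two states, called $0$ and $1$. Let $P'$ be the law under which $\mathbf Z_0$ and $\mathbf Z_1$ are independent with law $Q_{\mathcal B}$, and everything else is noise. After relabeling, $P'(\hat s\ne0)\ge\frac12$.

Represent $\mathbf Z_0$ as a draw from $V_w$, with $w$ uniform on $\mathcal B$. The log-likelihood ratio of $P'$ to the true joint law of $(w,\mathbf Y)$ in state $0$ is then at most
$$\log\frac{dV_w}{dW_w}(\mathbf Z_0)+\psi(\mathbf Z_1)+O(1).$$
By part 2 of Lemma 7, this is at most $n(d_\circ+\zeta_\circ+\epsilon)$ with $P'$-probability $1-o(1)$. Hence $P_0\ge\frac14e^{-n(d_\circ+\zeta_\circ+\epsilon)}$, so $E\le\frac2n\Lambda_{1/2}(\mathbf X)+O(\epsilon)$. Fano's inequality, (7) and Theorem 3 finish the proof as in Section V-C. ∎

### F. Proof of Theorem 5

In this subsection, entropies, rates and exponents are in bits. A function $v$ on the subsets of $[1;k]$ is *almost entropic* if it is a limit of joint entropy functions of $k$ finite random variables. Such functions form a closed cone. Yashfe [17, Thm. 1] proved that no algorithm decides, given $k$ and an integer-valued $v$, whether $v$ is almost entropic.

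Let $a=v([1;k])$. We may assume that $v(\emptyset)=0$ and $0\le v\le a$, since otherwise the answer is negative. For nonempty $\mathcal J\subseteq[1;k]$, put
$$m=a+1,\qquad e=mk+1,\qquad p_{\mathcal J}=2^{m|\mathcal J|-v(\mathcal J)-e}\in[2^{1-e},\tfrac12].$$

*a) Definition of the channel.* An input letter consists of fields $x_0\in\{0,1\}^{2m}$ and $x_1,\dots,x_k\in\{0,1\}^m$, together with a field $u_{\mathcal J}\in\{0,1\}^{a-v(\mathcal J)}$ for each $\mathcal J$. Write $x_{\mathcal J}=(x_j)_{j\in\mathcal J}$. Each $\mathcal J$ has three states.

- In states $(\mathcal J,0)$ and $(\mathcal J,1)$, the output reveals the state and $x_0$ with probability $1-p_{\mathcal J}$. Otherwise it is an *ambiguous* symbol $(\mathcal J,z)$. In state $(\mathcal J,1)$ we have $z=x_{\mathcal J}$, and in state $(\mathcal J,0)$ the value $z$ is uniform on $\{0,1\}^{m|\mathcal J|}$.
- In state $(\mathcal J,2)$, the output reveals the state, $x_{\mathcal J}$ and $u_{\mathcal J}$.

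We show that $(a,e)$ is achievable if and only if $v$ is almost entropic.

*b) Necessity.* Take a code as in Definition 1 with $\epsilon<\frac12$, and let $\mathbf X$ be a uniform codeword. Decoding in the noiseless state $(\mathcal J,2)$ requires that $(\mathbf x_{\mathcal J},\mathbf u_{\mathcal J})$ determine the message. The entropy of $\mathbf X_{\mathcal J}$ is therefore at least $n(v(\mathcal J)-\epsilon)$.

Let $\mathcal C_{\mathcal J}$ be the support of $\mathbf X_{\mathcal J}$. Suppose that all $n$ outputs are ambiguous and $\mathbf z\in\mathcal C_{\mathcal J}$. The detector must then declare $(\mathcal J,1)$, or else some message has error probability at least $p_{\mathcal J}^n\ge2^{-n(e-1)}$. The error probability in state $(\mathcal J,0)$ is thus at least
$$p_{\mathcal J}^n\,|\mathcal C_{\mathcal J}|\,2^{-nm|\mathcal J|}=|\mathcal C_{\mathcal J}|\,2^{-n(e+v(\mathcal J))}.\tag{19}$$
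So the entropy of $\mathbf X_{\mathcal J}$ is at most $n(v(\mathcal J)+\epsilon)$. Dividing by $n$ and letting $\epsilon\to0$ shows that $v$ is almost entropic.

*c) Sufficiency.* Let $v$ be almost entropic and $0<\epsilon<1$. For large $n$, there is a joint type class $\mathcal T$ of $k$ sequences whose projection on each $\mathcal J$ has size within a factor $2^{n\epsilon}$ of $2^{nv(\mathcal J)}$. Relabel each of the $k$ sequences injectively as $\mathbf x_j\in\{0,1\}^{nm}$.

The fibers of the projection on $\mathcal J$ have equal size, at most $2^{n(a-v(\mathcal J)+2\epsilon)}$. We can therefore assign values $\mathbf u_{\mathcal J}$ so that at most $\lceil2^{2n\epsilon}\rceil$ elements of $\mathcal T$ share any pair $(\mathbf x_{\mathcal J},\mathbf u_{\mathcal J})$. A greedy selection retains at least $|\mathcal T|/(2^k\lceil2^{2n\epsilon}\rceil)$ elements, each of which is determined by every one of its pairs. These are the messages, and their rate is at least $a-3\epsilon-o(1)$.

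Let $\mathbf x_0$ encode the message with a code for erasure probability $\frac12$. That erasure channel has capacity $m>a+\epsilon$, so decoding is reliable in every state.

The state is revealed unless all outputs are ambiguous. In that case, declare $(\mathcal J,1)$ if $\mathbf z\in\mathcal C_{\mathcal J}$, and $(\mathcal J,0)$ otherwise. The only possible error has probability (19), which is at most $2^{-n(e-\epsilon)}$. ∎
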